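# A QPTAS for weighted geometric set cover from the non-planarity of $K_{3,3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mustafa, Raman and Ray gave a quasi-polynomial time approximation scheme (QPTAS) for minimum-weight set cover by pseudodisks in the plane and by halfspaces in $\mathbb R^3$. We give one short, elementary proof for both cases and for non-piercing regions. Geometry enters once, through the non-planarity of $K_{3,3}$. The rest is breadth-first search, greedy selection and a union bound. No separator theorem is used.

## 1. Introduction

We are given a finite point set $P$ and a finite family $\mathcal S$ of regions that covers $P$. Each region $D$ has a weight $w(D)\ge 0$. For $Q\subseteq P$, let $\mathrm{opt}(Q)$ be the least total weight of a subfamily of $\mathcal S$ that covers $Q$. Put $n=|P|+|\mathcal S|\ge2$.

Closed Jordan regions form a family of *pseudodisks* if any two of their boundaries meet at most twice. A family of path-connected plane sets is *non-piercing* if $D\setminus D'$ is path-connected whenever neither of the members $D,D'$ contains the other. It is standard that pseudodisks are non-piercing; Section 5 recalls why.

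**Theorem.** *Let $\mathcal S$ be a non-piercing family in the plane (for example, pseudodisks), or a family of closed halfspaces in $\mathbb R^3$. For every $0<\varepsilon\le1$, a deterministic algorithm finds a cover of $P$ of weight at most $(1+\varepsilon)\,\mathrm{opt}(P)$ in time $n^{O(\varepsilon^{-3}\log^8 n)}$. It needs only the weights and the point–region incidences.*

For pseudodisks and halfspaces, merging points that lie in the same regions leaves $O(|\mathcal S|^3)$ points. After this preprocessing, $n$ may be read as the number of regions.

### Previous work

The unweighted problems have polynomial-time approximation schemes by local search [MR10, BGRR18]. The weighted problems have polynomial-time constant-factor approximations [V10, CGKS12].

The QPTAS, with running time $n^{(\log n/\varepsilon)^{O(1)}}$, is due to Mustafa, Raman and Ray [MRR15]. After normalising the weights, their proof for pseudodisks uses:

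- a "pushing" operation that shrinks the regions to disjoint cores;
- a weighted Clarkson–Shor estimate, based on linear union complexity;
- an analysis of pushing in random order, to bound the complexity of the cores;
- a separating curve for the cores, obtained from cuttings and Miller's cycle separator theorem (see [AHW19]).

Non-piercing regions need a further pushing lemma. Halfspaces need a separate argument, using the $\varepsilon$-net theorem and Miller's theorem.

Pilipczuk, van Leeuwen and Wiese [PLW18] later gave an approach through Voronoi separators in planar graphs. It handles unit disks and unit squares, but not general pseudodisks. I know of no proof of the full result other than that of [MRR15].

### What is new

The contribution is the proof. It uses none of the tools just listed and no normalisation of weights. One algorithm serves all cases, and it needs neither a geometric representation nor a bound on the complexity of the boundaries.

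The main new step is Lemma 3. It says that, after deleting the neighbourhoods of a few vertices of the incidence graph, no ball of small radius contains most of the points. The resulting partitions (Lemma 4) replace the separating curves of [MRR15], which we do not construct.

Our running time has the form stated in [MRR15]. We do not claim to improve it: tracking the parameters in their proof gives a smaller exponent.

Several ideas are borrowed.

- The recursion follows Adamaszek and Wiese (see [AHW19]).
- The parity argument in Lemma 1 goes back to [PR08, BPR13], and was recently used for unweighted covering in [BRR26]. The use of Helly's theorem and of an uncovered point comes from [MRR15].
- Random paths are used to find non-planar configurations in [M14, KL24, BLPP26].
- Lemma 4 is standard ball growing [LR99], followed by Baker's layering [B94]. Ball growing is played against shallow trees in [PRS94].
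- Guessing a small part of the optimum to eliminate heavy vertices appears in [CPPT24].

### Classical facts used

**(F1)** Two closed polygonal curves in general position in the plane cross an even number of times.

**(F2)** If $K_{3,3}$ is drawn in the plane with polygonal edges in general position, then two edges with no common endpoint cross an odd number of times [C34, T70]. Edges may cross themselves.

**(F3)** If finitely many convex sets in $\mathbb R^3$ have empty intersection, then so do at most four of them (Helly's theorem).

## 2. The geometric lemma

Throughout, $G$ is the bipartite *incidence graph* of some points of $P$ and some regions of $\mathcal S$. Its vertices are these points and regions, and a point is adjacent to the regions that contain it. For a vertex set $X$, let $N[X]$ consist of $X$ and its neighbours in $G$. Two vertex sets $X,Y$ *touch* if $X\cap N[Y]\ne\emptyset$. This relation is symmetric, and we also apply it to single vertices and to paths.

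A path between two points is a sequence of *steps* $(p,D,q)$, where $p,q\in D$. The *distance* between two points is the least number of steps in a path joining them, or $\infty$ if there is none. A *ball of radius $\rho$* is the set of points within distance $\rho$ of a given point.

**Lemma 1.** *Suppose that the points of $G$ cannot be covered by four or fewer of its regions. Let $r_1,r_2,r_3,a_1,a_2,a_3$ be points, and let $\pi_{ik}$ be a path in $G$ from $r_i$ to $a_k$, for $i,k\in\{1,2,3\}$. Then $\pi_{ik}$ touches $\pi_{i'k'}$ for some $i\neq i'$ and $k\ne k'$.*

*Proof.* Call $\pi_{ik}$ and $\pi_{i'k'}$ *independent* if $i\ne i'$ and $k\neq k'$. Call two steps independent if they lie on independent paths. Suppose that no two independent paths touch. Then the six points are distinct, and any independent steps $(p,D,q)$ and $(p',D',q')$ satisfy
$$p,q\in D\setminus D',\qquad p',q'\in D'\setminus D. \tag{1}$$

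We draw each step as a curve. The nine paths then form a drawing of $K_{3,3}$, which will contradict (F2). To *perturb* a drawing means to replace it by a nearby polygonal drawing in general position, so close that disjoint curves stay disjoint.

*Halfspaces.* By (F3), applied to the complements, some point of $\mathbb R^3$ lies in no region of $G$. Take it as the origin. Each region then has the form $D=\{x:h_D(x)\ge1\}$ with $h_D$ linear. Draw a step $(p,D,q)$ by projecting the segment $pq\subseteq D$ radially onto the unit sphere.

For independent steps, (1) shows that the linear function $h_D-h_{D'}$ is positive on $pq$ and negative on $p'q'$. So the two projections are disjoint. The drawing misses a point of the sphere, so we may regard it as a drawing in the plane. After perturbation it contradicts (F2).

*Non-piercing regions.* Draw a step $(p,D,q)$ as any curve from $p$ to $q$ inside $D$. Consider two independent steps, drawn as $\alpha\subseteq D$ and $\alpha'\subseteq D'$. By (1) and the non-piercing property, there are auxiliary curves $\beta\subseteq D\setminus D'$ from $q$ to $p$, and $\beta'\subseteq D'\setminus D$ from $q'$ to $p'$. Then $\beta$ misses $\alpha'\cup\beta'$, and $\beta'$ misses $\alpha\cup\beta$.

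Choose such curves for every pair of independent steps, and perturb them together with the drawing. By (F1), the closed curves $\alpha\cup\beta$ and $\alpha'\cup\beta'$ cross an even number of times. All these crossings are between $\alpha$ and $\alpha'$. Summing over pairs of steps, any two independent paths cross an even number of times. This contradicts (F2). ∎

No geometry is used in the rest of the proof.

## 3. Splitting the incidence graph

Put $L=\lceil\log_2 n\rceil$. We use the usual greedy bound twice.

**Lemma 2.** *Let $X$ be a finite set with nonnegative weights of total $W$, and let $s\geq1$ be an integer. Given at most $n$ subsets of $X$, each of weight more than $W/s$, one can find in polynomial time a set of at most $sL$ elements that meets all of them.*

*Proof.* By averaging, some element lies in at least a $1/s$ fraction of the subsets not yet met. Pick it and repeat. After $sL$ picks, at most $n(1-1/s)^{sL}\le ne^{-L}<1$ subsets remain. ∎

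**Lemma 3.** *Let $G$ have $m\ge1$ points, and let $\rho\ge1$ be an integer. In polynomial time one can find a set $F$ of at most $1800\rho^2L$ vertices such that every ball of radius $\rho$ in the graph $G-N[F]$ has at most $3m/4$ points.*

*Proof.* If four or fewer regions of $G$ cover its points, take them as $F$. Otherwise Lemma 1 applies. Start with $F=\emptyset$ and perform the following round for $i=1,2,3$.

> If every ball of radius $\rho$ in $G-N[F]$ has at most $3m/4$ points, stop. Otherwise take such a ball $B_i$ with more than $3m/4$ points, and let $r_i$ be its centre. For each $a\in B_i$, fix a shortest path $\pi_i(a)$ from $r_i$ to $a$ in $G-N[F]$. It has at most $2\rho+1\le3\rho$ vertices.
>
> Call a vertex of $G$ *$i$-popular* if it touches $\pi_i(a)$ for more than $m/(300\rho)$ points $a\in B_i$. Apply Lemma 2 to the set of these paths, with unit weights and $s=300\rho$. It gives at most $300\rho L$ paths such that every $i$-popular vertex touches one of them. Add their vertices to $F$.

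Each round adds at most $900\rho^2L$ vertices. So it suffices to show that the procedure stops before it chooses $B_3$. Suppose it does not.

After round $i$, all $i$-popular vertices lie in $N[F]$. Hence a path $\pi_{i'}(b)$ with $i'>i$ contains none of them. It therefore touches $\pi_i(a)$ for at most
$$3\rho\cdot\frac{m}{300\rho}=\frac m{100}$$
points $a\in B_i$.

The set $B_1\cap B_2\cap B_3$ has more than $m/4$ points. Choose $a_1,a_2,a_3$ from it independently and uniformly. For fixed $i<i'$ and $k\ne k'$, condition on $a_{k'}$. The probability that $\pi_i(a_k)$ touches $\pi_{i'}(a_{k'})$ is at most $(m/100)/(m/4)=1/25$. There are $3\cdot6=18$ choices of these indices. So with positive probability no such pair touches, contrary to Lemma 1. ∎

**Lemma 4.** *Let $G$ have $m\geq1$ points, let $T\ge1$ be an integer, and put $f=1800T^2L^3$. In time polynomial in $n$ and $T$, one can find a set $F$ of at most $f$ vertices, and partitions $(P_t,P'_t)$, $t=1,\dots,T$, of the points outside $N[F]$, such that:*

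1. *every part has at most $15m/16$ points (parts may be empty);*
2. *every region of $G-N[F]$ meets both $P_t$ and $P'_t$ for at most one $t$.*

*Proof.* Take $F$ from Lemma 3 with $\rho=TL$. Measure distances in $G-N[F]$, and let $R$ be the point set of this graph. Starting from $A=\emptyset$ and $U=R$, we maintain subsets $A,U\subseteq R$ with
$$\operatorname{dist}(A,U)>T,\qquad |R\setminus U|\le2|A|. \tag{2}$$

While $|U|>7m/8$, pick $v\in U$, and let $U_j$ be the set of points of $U$ within distance $jT$ of $v$. Since $|U_0|=1$ and $|U_L|\le n\le2^L$, there is $0\le j<L$ with $|U_{j+1}|\le2|U_j|$. Add $U_j$ to $A$ and remove $U_{j+1}$ from $U$. This preserves (2). It removes at least one point from $U$ and, by the choice of $F$, at most $3m/4$ points.

At the end, $|U|\le7m/8$, and either $A=\emptyset$ or $|U|>m/8$. Put
$$P_t=\{p\in R:\operatorname{dist}(p,A)\le t\},\qquad P_t'=R\setminus P_t .$$
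If $A=\emptyset$, then $P_t$ is empty. Otherwise $|P_t|\le 7m/8$, because $P_t$ misses $U$. Also, by (2),
$$|P'_t|\le|R|-|A|\le\frac{|R|+|U|}2\le\frac{15m}{16}.$$

Finally, let $D$ be a region of $G-N[F]$. Any two points of $D\cap R$ are within distance $1$. So if $D$ meets both $P_t$ and $P'_t$, then $t=\operatorname{dist}(D\cap R,A)$. ∎

## 4. Proof of the theorem

Put $T=\lceil100L/\varepsilon\rceil$, $f=1800T^2L^3$ and $s=Tf$. We run $\mathrm{Cover}(P)$, where $\mathrm{Cover}(Q)$ is defined for $Q\subseteq P$ as follows.

> If $Q=\emptyset$, return $\emptyset$. Otherwise try every $Y\subseteq\mathcal S$ with $|Y|\le sL$, and let $Q'$ be the set of points of $Q$ not covered by $Y$.
>
> If $Q'=\emptyset$, record $Y$ as a candidate. Otherwise, for every region weight $\tau$ such that the regions of weight at most $\tau$ cover $Q'$, do the following.
>
> 1. Apply Lemma 4 to the incidence graph $G$ of $Q'$ and the regions of weight at most $\tau$.
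> 2. Let $Z$ consist of the regions in $F$ and, for each point in $F$, one region of $G$ that contains it.
> 3. For each $t=1,\dots,T$, record the candidate $Y\cup Z\cup\mathrm{Cover}(P_t)\cup\mathrm{Cover}(P'_t)$.
>
> Return the lightest candidate.

Every candidate covers $Q$, because $Z$ covers the points in $N[F]$. There is always a candidate: take $Y=\emptyset$ and the largest $\tau$.

**Running time.** Each call makes $n^{O(sL)}$ recursive calls, each on at most $15|Q|/16$ points. Since $n<(16/15)^{16L}$, the depth is at most $16L$. The total time is
$$n^{O(sL^2)}=n^{O(\varepsilon^{-3}\log^8n)}.$$

**Approximation ratio.** We prove by induction on $h\ge0$ that
$$|Q|<(16/15)^h\quad\Longrightarrow\quad w(\mathrm{Cover}(Q))\le(1+3/T)^h\,\mathrm{opt}(Q). \tag{3}$$
This is clear for $Q=\emptyset$, which includes the case $h=0$. Otherwise let $O$ be an optimal cover of $Q$, of weight $W$. Define the *load* of a point as the total weight of the regions of $O$ that contain it.

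By Lemma 2 with $X=O$, some $Y\subseteq O$ with $|Y|\le sL$ covers every point of $Q$ of load more than $W/s$. Consider this choice of $Y$. If $Q'=\emptyset$, then $Y$ is a candidate of weight at most $W$, and we are done.

Otherwise let $O'$ consist of the regions of $O$ that meet $Q'$. It covers $Q'$ and is disjoint from $Y$, so $w(Y)+w(O')\le W$. Let $\tau$ be the largest weight in $O'$. The algorithm tries this $\tau$, and all regions of $O'$ are vertices of the resulting graph $G$. Every point of $Q'$ has load at most $W/s$, and hence $\tau\le W/s$. We have three estimates.

- The regions in $Z$ have total weight at most $f\tau\le W/T$.
- The regions in $O'\cap N[F]$ have total weight at most $fW/s=W/T$. Indeed, a point of $F$ contributes at most its load, and a region of $F$ contributes at most its own weight.
- For some $t$, the regions in $O'\setminus N[F]$ that meet both $P_t$ and $P'_t$ have total weight at most $W/T$. This follows from part 2 of Lemma 4 by averaging.

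Fix this $t$. Each of $P_t$ and $P'_t$ is covered by the regions of $O'$ that meet it. The regions used for both have total weight at most $2W/T$. Therefore
$$w(Y)+w(Z)+\mathrm{opt}(P_t)+\mathrm{opt}(P'_t)\le w(Y)+\frac WT+w(O')+\frac{2W}T\le\Bigl(1+\frac3T\Bigr)W.$$
By induction, the corresponding candidate weighs at most $(1+3/T)^{h-1}$ times the left side. This proves (3).

Taking $Q=P$ and $h=16L$ gives the ratio
$$(1+3/T)^{16L}\le e^{48L/T}\le e^{\varepsilon/2}\le1+\varepsilon .\qquad∎$$

## 5. Two remarks

**Pseudodisks are non-piercing.** Suppose neither of $D,D'$ contains the other. Then $\partial D'\not\subseteq D$. As the boundaries meet at most twice, $\partial D'\cap\operatorname{int}D$ is either empty or a single arc joining two points of $\partial D$. In the first case, $\operatorname{int}D$ misses $D'$. In the second, the arc cuts $\operatorname{int}D$ into two connected pieces, one inside $D'$ and one outside. Either way, $\operatorname{int}D\setminus D'$ is connected and dense in $D\setminus D'$. Thus $D\setminus D'$ is a connected, relatively open subset of a topological disk, and so it is path-connected.

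**Balls in planar graphs.** The same proof gives a QPTAS for covering vertices of a planar graph with nonnegative edge lengths by weighted metric balls of arbitrary radii. The case of equal radii was treated in [PLW18]. Only Lemma 1 needs checking.

If $D$ has centre $c$ and radius $r$, draw the step $(p,D,q)$ along shortest paths from $p$ to $c$ and from $c$ to $q$. Suppose the curves of two independent steps meet, say on the paths from $c$ to $p$ and from $c'$ to $p'$. Then, in the metric $d$ of the planar graph,
$$d(c,p')+d(c',p)\le d(c,p)+d(c',p')\le r+r',$$
which contradicts (1). So independent steps are drawn disjointly, and (F2) applies as before.
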